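# Tunneling between the giant gravitons in $AdS_5\times S^5$ beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the D3-brane instantons connecting the giant graviton in $S^5$, its dual in $AdS_5$, and the point-like graviton. I prove that no spherical instanton joins the two giants directly, as had been indicated numerically. I then allow arbitrary shape, topology and Born–Infeld field. An exact identity at finite $J/N$ shows that any direct instanton would have strictly larger action than the two-step process through the point-like graviton. I also classify the instantons between either giant and the point-like graviton. They are given by the Green function of a flat four-dimensional domain and an (anti-)self-dual two-form.

---

A graviton with angular momentum $J$ in $AdS_5\times S^5$ has three classical descriptions of equal energy: a point particle, a D3-brane expanded in $S^5$ [1], and a D3-brane expanded in $AdS_5$ [2,3]. I call the last two the giant and the dual giant. Only the giant obeys the bound $J\le N$ of the stringy exclusion principle, and it was suggested in ref. [2] that tunneling might resolve this mismatch. Spherical instantons joining each giant to the point-like graviton are known [2–4]. With $m=J/N$, their actions for the giant and the dual giant are [2]

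$$B(m)=\frac N2\big[m+(1-m)\ln(1-m)\big],\qquad A(m)=B(-m).\tag{1}$$

Lee [5] searched numerically for a spherical instanton joining the two giants directly and found none. He left open the case of non-spherical branes and worldvolume gauge fields. The closest later work is that of Hirano and Sato [6]. In the plane-wave limit $m\ll1$, without a gauge field, they wrote the Euclidean action as a sum of squares and reduced its first-order equations to the Laplace equation, following the membrane analysis of ref. [7]. In the full geometry, supersymmetric saddles joining three giants of the same kind were recently constructed in ref. [8].

Here I work in the full geometry at finite $m$ and prove three statements.

1. No spherical instanton joins the two giants, even if an arbitrary gauge field is allowed.
2. A direct instanton of any shape, topology and gauge field must satisfy
$$S>A+B=\frac N2\big[(1+m)\ln(1+m)+(1-m)\ln(1-m)\big].\tag{2}$$
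3. The instantons from either giant to the point-like graviton form an explicit infinite-dimensional family.

The second statement extends the bound of ref. [6] to finite $m$ and to the Born–Infeld action, and makes it strict. The third extends the Laplace equation to the full geometry and shows that the second-order equations have no other solutions with these ends.

I set the curvature radius to one and write $X=\sin\theta\,n$, $Y=\sinh\beta\,n'$, with $n,n'$ unit vectors in $\mathbb R^4$. Let $u=|X|^2<1$ and $s=|Y|^2$. At fixed $J$, both the time and the angle conjugate to $J$ are continued, $t=-i\tau$ and $\phi=-i\psi$. For spherical branes this is the continuation of refs. [2,5]. The metric becomes

$$ds^2=\cosh^2\!\beta\,d\tau^2+d\beta^2+\sinh^2\!\beta\,dn'^2-\cos^2\!\theta\,d\psi^2+d\theta^2+\sin^2\!\theta\,dn^2,\tag{3}$$

a patch of $H^5\times dS_5$ [9]. The worldvolume $M$ is a smooth, connected, oriented, immersed four-manifold. Its induced metric $g$ is positive definite, and it carries a real closed two-form $F$. The action is

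$$S=\frac N{2\pi^2}\left[\int_M\big(\mathcal L\,{\rm vol}-d\psi\wedge\alpha-d\tau\wedge\alpha'\big)+\int_{\partial M}(\psi-\tau)\,j\right],\tag{4}$$

where $\mathcal L=\sqrt{\det(1+g^{-1}F)}$, $\alpha=u^2\omega$, $\alpha'=s^2\omega'$, and $\omega,\omega'$ are the volume forms of the two unit three-spheres. The three-form $j$ is the angular momentum current given below. The boundary term is evaluated on a cutoff that is then removed. It fixes $J$ and subtracts the ground state energy, so that (4) reduces to the action of ref. [2] for spherical branes.

In an orthonormal frame with $F=f_1e^{12}+f_2e^{34}$, one has $\mathcal L^2=(1+f_1^2)(1+f_2^2)$ and

$$\delta(\mathcal L\,{\rm vol})=\tfrac12\Pi^{ab}\delta g_{ab}\,{\rm vol}+\delta F\wedge K,$$

$$\Pi={\rm diag}(k,k,k^{-1},k^{-1}),\qquad K=*(kf_1e^{12}+k^{-1}f_2e^{34}),\qquad k=\sqrt{\frac{1+f_2^2}{1+f_1^2}}.$$

With $c=\frac12(k+k^{-1})\ge1$, it follows that

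$$\Pi^2+1=2c\,\Pi,\qquad {\rm tr}\,\Pi=4c,\qquad \mathcal L-c=\frac{f_1^2+f_2^2+2f_1^2f_2^2}{2\mathcal L}.\tag{5}$$

The equations of motion for the gauge field and for $\psi$ are $dK=0$ and $dj=0$, where

$$j=\cos^2\!\theta\;\iota_{\Pi d\psi}{\rm vol}+\alpha .\tag{6}$$

A *giant end* of charge $0<m<1$ is a half-cylinder with coordinates $(\tau,n_0\in S^3)$ and the standard orientation. On it, $X-\sqrt m\,n_0$, $Y$, their first derivatives, $d(\psi-\tau)$ and $F$ tend uniformly to zero as $\tau\to\pm\infty$. A *dual giant end* has $X$ and $Y$ interchanged, and any $m>0$. In both cases $g\to m(d\tau^2+dn_0^2)$ and $\int_{S^3}j\to2\pi^2m$. An *instanton* is a solution that is compact apart from finitely many ends, which are of these two types or of the point-like type defined later.

I first treat the spherical ansatz, in which $n=n'$, $F=0$, and $\theta,\beta,\psi$ depend only on $\tau$. In units of $N$, the Euclidean Hamiltonian is [5]

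$$H=s^2-\cosh\beta\sqrt{(u+s)^3+\frac{(m-u^2)^2}{1-u}-p_\theta^2-p_\beta^2}.$$

The three hill-tops $(u,s)=(0,0),(m,0),(0,m)$ have $H=-m$. The identities

$$\frac{(m-u^2)^2}{1-u}+u^3=m^2+\frac{u(m-u)^2}{1-u},\qquad \frac{(m+s^2)^2}{1+s}-s^3=m^2-\frac{s(m-s)^2}{1+s}$$

show that $H+m$ is a positive multiple of $p_\theta^2+p_\beta^2-W$, where

$$W=\tan^2\!\theta\,(m-u)^2+W_A(\beta)+3us(u+s),\qquad W_A=\tanh^2\!\beta\,(m-s)^2 .$$

Let a prime denote the derivative with respect to $r$, where $dr=(1+s)\,d\tau/(m+s^2)$. The motion at $H=-m$ then obeys

$$\theta''=\tfrac12\partial_\theta W,\qquad \beta''=\tfrac12\partial_\beta W,\qquad \theta'^2+\beta'^2=W.$$

The quantity $\Lambda=\beta'^2-W_A$ vanishes on every hill-top and satisfies

$$\Lambda'=3u(u+2s)\,s'.\tag{7}$$

Consider a trajectory between two different hill-tops. After reversing time if necessary, $\beta\to0$ as $r\to-\infty$. Suppose that neither $\theta$ nor $\beta$ vanishes identically. Each obeys an equation of the form $y''=\gamma(r)y$, so its zeros are isolated. For $\beta$, the coefficient $\gamma$ tends to $m^2+3u^2>0$ as $r\to-\infty$. At early times $\beta^2$ is therefore strictly convex and tends to zero, so $s'>0$.

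Let $(-\infty,r_1)$ be the maximal interval on which $s'>0$. By (7), $\Lambda$ increases strictly from zero on this interval, so $\Lambda(r_1)>0$. If $r_1$ is finite, then $\beta'(r_1)=0$ and $\Lambda(r_1)=-W_A\le0$. If $r_1=\infty$, then $\Lambda$ tends to zero on the final hill-top. Both cases are contradictions. Hence *every spherical instanton has $\theta\equiv0$ or $\beta\equiv0$, and none joins the two giants.*

A gauge field cannot change this. In fact, *$F$ vanishes on any instanton whose ends are giants or dual giants, provided that $F$ is exact.* No symmetry is needed, and exactness is automatic for $M=\mathbb R\times S^3$. If $F=d\mathcal A$, then $dK=0$ gives

$$\int_M(kf_1^2+k^{-1}f_2^2)\,{\rm vol}=\int_MF\wedge K=\int_{\partial M}\mathcal A\wedge K .$$

On each boundary sphere, $\mathcal A$ may be replaced by any primitive of $F$, because $K$ is closed and $H^1(S^3)=0$. By Hodge theory there is a primitive whose $L^2$ norm is at most a constant times that of $F$. The boundary terms therefore tend to zero, and $F=0$. This proves the first statement.

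I now drop all symmetry assumptions and allow any $F$. Choose two signs $\epsilon,\epsilon'=\pm1$ and define

$$\xi=\psi-\epsilon\ln\cos\theta,\qquad \eta=\tau-\epsilon'\ln\cosh\beta,\qquad \sigma=\xi-\eta,$$

$$U=dX+\epsilon X\,d\xi,\qquad V=dY+\epsilon'Y\,d\eta .$$

At each point, $U$ and $V$ are linear maps from the tangent space of $M$ to $\mathbb R^4$. Direct substitution gives

$$g=|U|^2+|V|^2-d\xi^2+d\eta^2,\tag{8}$$

$$d\psi\wedge\alpha+d\tau\wedge\alpha'=(\epsilon\det U+\epsilon'\det V)\,{\rm vol}-d\big[\epsilon\,h(u)\,\omega+\epsilon'h(-s)\,\omega'\big],\tag{9}$$

where $h(u)=-\frac12[u+\ln(1-u)]$. Since $h(u)=O(u^2)$, the three-forms in brackets are smooth at $X=0$ and $Y=0$.

These variables also describe the third type of end. Near the point-like graviton all transverse modes have unit frequency, so a collapsing brane shrinks like $e^{-\tau}$ times a fixed shape. Take $\epsilon=\epsilon'=1$ and put

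$$w=e^{\xi}X,\qquad x=e^{\eta}Y,\qquad \rho=e^{-\xi-\eta},$$

so that

$$g/\rho=e^{-\sigma}dw^2+e^{\sigma}dx^2+\rho^{-2}d\sigma\,d\rho .\tag{10}$$

A future *point-like end* is one that can be completed by a compact boundary at $\rho=0$, such that:

- $w,x,\sigma,\rho$ are smooth up to the boundary, with $d\rho\neq0$ there;
- $g/\rho$ extends as a positive definite metric;
- $\Pi$ stays bounded.

Past point-like ends are defined by time reversal. The known spherical instantons have ends of this type. Equation (10) forces $d\sigma=O(\rho^2)$ in the metric $g/\rho$. On the slices of constant $\rho$, the form $j$ is bounded, $u$ and $s$ are $O(\rho)$, and $\alpha$ and $\alpha'$ are $O(\rho^2)$.

Return to general signs. In (4), I substitute (9) and $\psi-\tau=\sigma+\epsilon\ln\cos\theta-\epsilon'\ln\cosh\beta$, and use $dj=0$ to write $\int_{\partial M}\sigma j=\int_Md\sigma\wedge j$. The remaining boundary integrand is

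$$\epsilon\,[\,h(u)\,\omega+j\ln\cos\theta\,]+\epsilon'[\,h(-s)\,\omega'-j\ln\cosh\beta\,].$$

Its integral, multiplied by $N/2\pi^2$, tends to $-\epsilon B(m)$ on a future giant end and to $-\epsilon'A(m)$ on a future dual giant end. The signs are opposite on past ends, and point-like ends give zero. Let $B_{\rm in}$ be the sum of $B(m_i)$ over the past giant ends, and define $B_{\rm out},A_{\rm in},A_{\rm out}$ in the same way. Then

$$S=\epsilon(B_{\rm in}-B_{\rm out})+\epsilon'(A_{\rm in}-A_{\rm out})+\frac N{2\pi^2}\int_M I\,{\rm vol},\tag{11}$$

$$I\,{\rm vol}=(\mathcal L-\epsilon\det U-\epsilon'\det V)\,{\rm vol}+d\sigma\wedge j .$$

The main step is to show that $I\geq0$, although the metric (3) is indefinite. At a given point, choose an oriented orthonormal frame $e_0,\dots,e_3$ with $d\sigma=\lambda e^0$ and $\lambda\ge0$. Put

$$\nu=\Pi e_0,\qquad \kappa=e_0\cdot\nu>0 .$$

Define $C_U\in\mathbb R^4$ by $Z\cdot C_U=\det(Z,Ue_1,Ue_2,Ue_3)$ for all $Z$, and define $C_V$ likewise. Then $U\nu\cdot C_U=\kappa\det U$ and $V\nu\cdot C_V=\kappa\det V$. Finally, let

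$$P=\epsilon U\nu-C_U,\qquad Q=\epsilon'V\nu-C_V,\qquad D=1-|C_U|^2-|C_V|^2 .$$

On the span of $e_1,e_2,e_3$ one has $d\xi=d\eta$. By (8), the map $(U,V)$ is thus an isometry of this span into $\mathbb R^8$. The squares of its $3\times3$ minors add up to one by the Cauchy–Binet formula. The sum $|C_U|^2+|C_V|^2$ contains only some of them, so $D\ge0$.

Next evaluate (8) on $\nu$. Using $d\eta(\nu)=d\xi(\nu)-\lambda\kappa$, and $|\nu|^2=2c\kappa-1$ from (5), one finds

$$|U\nu|^2+|V\nu|^2+1=2c\kappa+2\lambda\kappa\,d\xi(\nu)-\lambda^2\kappa^2 .$$

Therefore

$$E\equiv\frac{|P|^2+|Q|^2+D}{2\kappa}=c+\tfrac12\Pi(d\sigma,d\xi+d\eta)-\epsilon\det U-\epsilon'\det V\ \ge0,\tag{12}$$

where $\frac12\Pi(d\sigma,d\xi+d\eta)=\lambda\,d\xi(\nu)-\frac12\lambda^2\kappa$.

For the current, note that $\cos^2\theta\,d\psi=d\xi-\epsilon X\cdot U$ and $\alpha(e_1,e_2,e_3)=X\cdot C_U$. Equation (6) then gives

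$$d\sigma\wedge j=\lambda\,[\,d\xi(\nu)-X\cdot P\,]\,{\rm vol}.$$

Hence $I=(\mathcal L-c)+E+\frac12\lambda^2\kappa-\lambda X\cdot P$. Completing the square,

$$\boxed{\,I=\frac{f_1^2+f_2^2+2f_1^2f_2^2}{2\mathcal L}+\frac{|P-\lambda\kappa X|^2+|Q|^2+D+\lambda^2\kappa^2\cos^2\theta}{2\kappa}\,}\tag{13}$$

Every term is non-negative. Moreover, $I=0$ requires $F=0$, $d\sigma=0$ and $E=0$.

The last two conditions are very restrictive. Suppose that $d\sigma=0$ and $E=0$ throughout $M$. Then (8) reads $U^TU+V^TV=1$. Let $z=\frac14{\rm tr}\,U^TU\in[0,1]$. The inequality of arithmetic and geometric means gives $|\det U|\le z^2$ and $|\det V|\le(1-z)^2$. By (12),

$$1\le c=\epsilon\det U+\epsilon'\det V\le z^2+(1-z)^2 .$$

Thus $c=1$, and $z$ is either $0$ or $1$ at each point. Since $M$ is connected,

$$d\sigma\equiv0,\ E\equiv0\quad\Longrightarrow\quad c\equiv1,\ \text{ and }\ V\equiv0\ \text{ or }\ U\equiv0 .\tag{14}$$

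But $z\to1$ on a giant end, where $V\to0$, and $z\to0$ on a dual giant end, where $U\to0$. The two kinds of end cannot both occur when $I\equiv0$. Choosing the signs in (11) optimally gives the general result:

*Every instanton satisfies*

$$S\ge|B_{\rm in}-B_{\rm out}|+|A_{\rm in}-A_{\rm out}|,\tag{15}$$

*and the inequality is strict whenever $M$ has both a giant end and a dual giant end.*

For one incoming giant and one outgoing dual giant, this is (2), which proves the second statement. The constant is exactly the action of the two-step process. The only equation of motion used was $dj=0$, so the bound also holds off shell whenever angular momentum is locally conserved.

I turn to the two steps themselves. Let $M$ have one past giant end and one future point-like end, with no assumption on its action. Take $\epsilon=\epsilon'=1$ and use $(\xi,w,\eta,x)$ as target coordinates, so that $U=e^{-\xi}dw$ and $V=e^{-\eta}dx$. By (8) and (9), varying $\xi$ and $\eta$ gives

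$${\rm div}(\Pi\,d\xi)={\rm tr}(U\Pi U^T)-4\det U,\qquad {\rm div}(\Pi\,d\eta)=4\det V-{\rm tr}(V\Pi V^T).\tag{16}$$

Contracting (8) with $\Pi$ shows that ${\rm tr}(U\Pi U^T+V\Pi V^T)=4c+\Pi(d\sigma,d\xi+d\eta)$. The difference of the two equations (16) can then be written, using (12), as

$${\rm div}\big(\rho^{-1}\Pi\,d\sigma\big)=4\rho^{-1}E\ \ge0 .\tag{17}$$

On the giant end, $\rho^{-1}=e^{2\tau+o(|\tau|)}$, $\sigma=o(|\tau|)$ and $d\sigma\to0$. On the point-like end, $\sigma$ is bounded, $|d\sigma|_g=O(\rho^{3/2})$, and the slices have volume $O(\rho^{3/2})$. The fluxes of both $\rho^{-1}\Pi\,d\sigma$ and $\sigma\rho^{-1}\Pi\,d\sigma$ therefore vanish at both ends. Integrating (17) gives $E\equiv0$. Multiplying (17) by $\sigma$ and integrating then gives $d\sigma\equiv0$.

By (14), $\Pi=1$ and $V\equiv0$. So $x$ is constant, and it is zero because $x=e^\eta Y\to0$ on the giant end. Hence $Y=0$ and $\eta=\tau$, and a constant shift of $\psi$ sets $\xi=\tau$. The matrix $U$ now lies in $SO(4)$, so $w$ is a local coordinate and

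$$g=G\,dw^2,\qquad G=e^{-2\tau}.$$

The first equation in (16) becomes $\partial_i(G\,\partial_i\tau)=0$, that is, $\Delta_wG=0$.

The map $w=e^\tau X$ sends the far part of the giant end diffeomorphically onto a punctured neighborhood of $w=0$, where $G|w|^2=u\to m$. Filling in the puncture and adding the boundary $\rho=0$ produces a compact manifold $\Omega$, immersed in $\mathbb R^4$ by $w$. A harmonic function that is $o(|w|^{-2})$ has a removable singularity. Thus $G$ is the Dirichlet Green function of $\Omega$ with pole $m/|w|^2$.

It remains to find $F$. The condition $c=1$ means $f_1^2=f_2^2$, so at each point one of the parts $F^\pm=\frac12(F\pm*F)$ vanishes. On the open set where $F^+\ne0$, one has $dF^+=dF=0$. By continuity, $dF^+=0$ everywhere, and likewise $dF^-=0$. Both forms therefore have harmonic components in the coordinates $w$. They are analytic and $|F^+||F^-|\equiv0$, so one of them vanishes identically. The end condition gives $F=o(|w|^{-2})$ in the flat norm, so $F$ extends across the pole.

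This proves one direction of the following classification.

*Up to a shift of $\psi$, the instantons from the giant to the point-like graviton are exactly*

$$Y=0,\qquad X=\sqrt G\,w,\qquad \tau=-\tfrac12\ln G,\qquad \psi=\tau+\tfrac12\ln\big(1-G|w|^2\big).\tag{18}$$

*Here $\Omega$ is any compact connected four-manifold with smooth non-empty boundary, immersed in $\mathbb R^4$, with a marked interior point over $w=0$. The function $G$ is its Green function with pole $m/|w|^2$ at that point, and $F$ is any closed self-dual or anti-self-dual two-form on its interior. The action is*

$$S=B(m)+\frac N{4\pi^2}\left|\int_\Omega F\wedge F\right| .\tag{19}$$

For the converse, the maximum principle applied to $G-m/|w|^2$ gives $G|w|^2\le m<1$, so (18) is real. The equations of motion hold for the following reasons:

- Both equations (16) reduce to $\Delta_wG=0$.
- The variation of $w$ is proportional to $U\Pi-{\rm cof}\,U$, which vanishes for $\Pi=1$ and $U\in SO(4)$.
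- The action is at least quadratic in $dx$, so $x=0$ is a solution.
- One has $K=\pm F$, which is closed.

The giant end follows from the form of the pole, and the point-like end from Hopf's boundary lemma. Finally, (19) follows from (11) and (13), since $I=f_1^2$.

The same proof applies to the dual giant, with $U\equiv0$ in place of $V\equiv0$. The solutions are

$$X=0,\qquad Y=\sqrt G\,x,\qquad \psi=-\tfrac12\ln G,\qquad \tau=\psi+\tfrac12\ln\big(1+G|x|^2\big),$$

for any $m>0$, and $A(m)$ replaces $B(m)$ in (19). This proves the third statement.

As a check, a ball centered at the pole has $G=m/|w|^2-e^{-2\tau_0}$. This gives $\sin^2\theta=m/(1+e^{2(\tau-\tau_0)})$, the known spherical instanton. Every other domain gives a non-spherical instanton, with the same action when $F=0$. A constant self-dual $F$ gives an instanton with a gauge field and larger action.

These results establish the ordering of exponential weights on which the picture of ref. [5] rests. The excess action in (11) is $N$ times a positive number independent of $N$. Any given direct instanton is therefore exponentially suppressed relative to the weight $e^{-(A+B)}$ of the two-step process. The problem does not reduce to one-dimensional quantum mechanics, however, because each step has infinitely many collective coordinates. A calculation of the prefactors, and any conclusion about supersymmetry breaking, would have to include them. I make no claim about either.

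I have not excluded non-spherical direct solutions with action above $A+B$, nor shown that their excess action is bounded away from zero. The proofs concern smooth probe branes in the real section (3), so singular worldvolumes, other complex saddles and curvature corrections near the point-like end are not covered.
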